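\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LR}{\mathcal{L}_R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the persistence criterion\\ for populations with non-local dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the non-local Fisher-KPP equation
\[
\frac{\partial u}{\partial t}=J\star u-u+f(x,u),\qquad x\in\R^N,
\]
for a population whose favourable habitat is bounded. For symmetric, compactly supported kernels $J$, Berestycki, Coville and Vo proved that the sign of a generalised principal eigenvalue $\lambda_p$ decides between extinction and convergence to a unique positive steady state. We give a short and self-contained proof of their theorem. It rests on the comparison principle and on one observation: if $U$ is a positive steady state vanishing at infinity, then for small $\delta>0$ the truncation $(U-\delta)^+$ is a compactly supported strict sub-solution of the linearised problem. No principal eigenfunction, Harnack inequality or approximation by bounded domains is needed, and the critical case $\lambda_p=0$ requires no separate argument. The proof uses neither the symmetry of $J$ nor any condition on its tail. In particular, the criterion is also optimal for fat-tailed kernels.
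\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with the survival of a species that disperses by jumps, as a plant does through its seeds. A standard model for the density $u(t,x)$ of such a population (see for instance \cite{HMMV}) is
\begin{equation}\label{eq-dyn}
\frac{\partial u}{\partial t}=J\star u-u+f(x,u)\quad\text{in}\quad\R^+\times\R^N,
\end{equation}
where $J$ is the law of a jump and $f$ accounts for births and deaths. We make two assumptions on the kernel.

\medskip
\textbf{(H1)} $J\in C(\R^N)$, $J\ge0$ and $\int_{\R^N}J=1$.

\textbf{(H2)} $J(0)>0$.
\medskip

\noindent The reaction term is of KPP type, and the species can only grow in a bounded region:

\medskip
\textbf{(H3)} $f$ and $\partial_sf$ are continuous on $\R^N\times[0,\infty)$, and
\[
\left\{
\begin{aligned}
&f(\cdot,0)\equiv0,\\
&s\mapsto f(x,s)/s\ \text{ is strictly decreasing on $(0,\infty)$ for every $x$},\\
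&f(x,S(x))\le0\ \text{ in $\R^N$ for some bounded function $S>0$}.
\end{aligned}
\right.
\]

\textbf{(H4)} $\displaystyle\limsup_{|x|\to\infty}\ \sup_{s>0}\frac{f(x,s)}{s}<0$.
\medskip

\noindent We write $\M[\varphi]:=J\star\varphi-\varphi$ and $\beta(x):=\partial_sf(x,0)$. The steady states of \eqref{eq-dyn} are the solutions of
\begin{equation}\label{eq-stat}
\M[u]+f(x,u)=0\quad\text{in}\quad\R^N.
\end{equation}
Whether a positive one exists should be decided by the linearisation at $0$, through the generalised principal eigenvalue
\begin{equation}\label{eq-lp}
\lambda_p:=\sup\big\{\lambda\in\R\ \big|\ \exists\,\varphi\in C(\R^N),\ \varphi>0,\ \M[\varphi]+(\beta+\lambda)\varphi\le0\ \text{ in }\R^N\big\},
\end{equation}
whose definition is modelled on that of \cite{BNV}.

When $\M$ is replaced by the Laplacian, the corresponding criterion can be found in \cite{BR}. For non-local dispersal, it was first obtained in bounded domains \cite{BZ,Cov10} and in periodic media \cite{CDM}. The problem above was solved by Berestycki, Coville and Vo \cite[Theorem 1.1]{BCV} for symmetric kernels with compact support. Their proof starts from the theory of the equation in balls. It also uses two results of the companion paper \cite{BCV2}: the principal eigenvalues of large balls converge to $\lambda_p$, and several definitions of $\lambda_p$ agree. When $\lambda_p=0$, it requires in addition an integrable eigenfunction, which is constructed with a non-local Harnack inequality \cite{Cov12}.

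Later extensions also go through spectral theory. In dimension one, De Leenheer, Shen and Zhang \cite{DSZ} treat a moving habitat, for a particular nonlinearity and symmetric kernels with exponential decay. Coville \cite{Cov21} obtains the sharp criterion in a moving habitat for compactly supported kernels that need not be symmetric. We also mention \cite{Bra} for short-range rescalings of kernels with unbounded support, and \cite{TZ} for a recent Harnack inequality for such kernels in the presence of a drift.

\subsection{Main result}

We prove the following statement.

\begin{theorem}\label{thm-main}
Assume (H1)--(H4).
\begin{itemize}
\item[(i)] Equation \eqref{eq-stat} has a bounded positive solution $\tilde u$ if and only if $\lambda_p<0$. In that case $\tilde u\in C_0(\R^N)\cap L^1(\R^N)$, and every bounded non-negative solution of \eqref{eq-stat}, in the almost everywhere sense, is equal almost everywhere to $0$ or to $\tilde u$.
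\item[(ii)] Let $q=1$ or $q=\infty$, and let $u_0\in C(\R^N)\cap L^q(\R^N)$ with $u_0\ge0$, $u_0\not\equiv0$. If $u_0$ is unbounded, assume that $J$ is bounded. Then the solution $u$ of \eqref{eq-dyn} with $u(0)=u_0$ satisfies, as $t\to\infty$,
\[
\|u(t)\|_q\to0\quad\text{if }\lambda_p\ge0,\qquad\qquad
\|u(t)-\tilde u\|_q\to0\quad\text{if }\lambda_p<0.
\]
\end{itemize}
\end{theorem}

A continuous kernel with compact support is bounded, so Theorem \ref{thm-main} contains the whole of \cite[Theorem 1.1]{BCV}. We have only made explicit some conventions of that paper: steady states are bounded and non-negative, the datum $u_0\equiv0$ is set aside, and in (H3) the function $S$ is positive and the monotonicity is strict. No bound on $\partial_sf$ that is uniform in $x$ is required.

\subsection{Remarks on the proof}

We let an integrable super-solution evolve under \eqref{eq-dyn}. The resulting solution $z(t)$ decreases to a steady state $U\ge0$, and all solutions are asymptotically below $U$. There are then two cases.
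\begin{itemize}
\item If $U\equiv0$ and $f$ is logistic, the functions $z(t)$ are themselves test functions in \eqref{eq-lp}, and they show that $\lambda_p\ge0$. A general $f$ reduces to the logistic one.
\item If $U>0$, the truncation $(U-\delta)^+$ satisfies the strict inequality \eqref{eq-key} below. This one inequality gives both $\lambda_p<0$ and the convergence to $U$ from below.
\end{itemize}
Uniqueness is then a consequence of convergence. From outside we use only standard facts on ordinary differential equations and integration, and Dini's theorem.

Several ingredients are borrowed. Monotone evolution from a super-solution is classical \cite{AW}. It is used for this equation in \cite{BCV,DSZ}, and \cite{DSZ} also uses multiples of the steady state as sub-solutions. Shifting a solution by a small constant, to take advantage of the sign of $f$ at infinity, is a known device in comparison principles \cite{BR,Cov21}. For compactly supported kernels, compactly supported strict sub-solutions are obtained from spectral theory in \cite{BCV,BCV2}. Lemma \ref{lem-inv} develops a remark made in \cite{BCV} for concave $f$. What we have not seen elsewhere is the use of \eqref{eq-key}, together with the test functions $z(t)$, in place of the spectral theory.

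Section \ref{s-pre} contains the elementary facts about the equation. The criterion is proved in Section \ref{s-ex}, and the convergence and uniqueness in Section \ref{s-long}. Section \ref{s-fat} relates the result to the criterion proposed in \cite{BCV} for fat-tailed kernels.

\subsection{Notations}

\begin{itemize}
\item $\|\cdot\|_q$ is the norm of $L^q(\R^N)$, always with $q\in\{1,\infty\}$. The spaces $C_0(\R^N)$ and $C_c(\R^N)$ consist of the continuous functions that vanish at infinity and that have compact support.
\item $g(x,s):=f(x,s)/s$ for $s>0$, and $g(x,0):=\beta(x)$. By (H3), $g$ is continuous on $\R^N\times[0,\infty)$ and strictly decreasing in $s$.
\item $b:=\sup\beta^+$, which is finite by (H4). Thus $g\le b$.
\item $m:=1+\sup S$, so that $g(\cdot,m)<0$. By (H4) and compactness, we can fix a closed ball $K$ and $\nu>0$ such that
\begin{equation}\label{eq-nu}
g(x,s)\le-\nu\quad\text{whenever}\quad x\notin K\ \text{ or }\ s\ge m.
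\end{equation}
\item Solutions, sub-solutions and super-solutions of \eqref{eq-dyn} are non-negative, continuous on $[0,\infty)\times\R^N$ and $C^1$ in $t$, with finite convolution by $J$. The equation, or inequality, holds at every point.
\end{itemize}

\section{Preliminaries}\label{s-pre}

The facts in this section are routine. We include their proofs because $f$ need not be Lipschitz uniformly in $x$ and $u_0$ may be unbounded.

\subsection{The comparison principle}

\begin{lemma}\label{lem-lin}
Let $c\in\R$. Let $d$ be continuous on $[0,\infty)\times\R^N$ and $C^1$ in $t$, with $\|d^+(t)\|_q$ locally bounded in $t$. If $\partial_td\le\M[d^+]+cd$ wherever $d>0$, then
\[
\|d^+(t)\|_q\le e^{ct}\|d^+(0)\|_q\quad\text{for all }t\ge0.
\]
\end{lemma}

\begin{proof}
The function $y:=e^{(1-c)t}d^+$ satisfies $\partial_ty\le J\star y$ wherever it is positive. Hence $y(t)\le y(0)+\int_0^tJ\star y(\tau)\,d\tau$ pointwise. Since $\|J\star y\|_q\le\|y\|_q$, Gronwall's lemma gives $\|y(t)\|_q\le e^t\|y(0)\|_q$.
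\end{proof}

The monotonicity of $g$ gives the one-sided bound
\begin{equation}\label{eq-lip}
f(x,s)-f(x,r)\le g(x,s)(s-r)\le b(s-r)\quad\text{for }0\le r\le s.
\end{equation}
Let $u$ be a sub-solution of \eqref{eq-dyn} with $\|u(t)\|_q$ locally bounded, and let $v$ be a super-solution. By \eqref{eq-lip}, Lemma \ref{lem-lin} applies to $d=u-v$ with $c=b$, and yields
\begin{equation}\label{eq-cp}
\|(u-v)^+(t)\|_q\le e^{bt}\,\|(u-v)^+(0)\|_q .
\end{equation}
In particular $u\le v$ if $u(0)\le v(0)$. We refer to this as the comparison principle.

\subsection{The Cauchy problem}

\begin{lemma}\label{lem-cauchy}
For $u_0$ as in Theorem \ref{thm-main}(ii), equation \eqref{eq-dyn} has a unique solution with $u(0)=u_0$ and $\|u(t)\|_q$ locally bounded. Moreover $u(t,x)>0$ for all $t>0$ and $x\in\R^N$.
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{eq-cp}. For existence, fix $T>0$. Given a bounded continuous $\psi\ge0$ on $[0,T]\times\R^N$, solve for each $x$ the ordinary differential equation $\partial_tv=\psi-v+f(x,v)$ with $v(0,x)=u_0(x)$. The solution $v=\Gamma\psi$ is non-negative and continuous in $(t,x)$, and by \eqref{eq-lip}
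\[
\Gamma\psi(t)\le e^{bt}u_0+\int_0^te^{b(t-\tau)}\psi(\tau)\,d\tau,\qquad
|\Gamma\psi-\Gamma\psi'|(t)\le\int_0^te^{b(t-\tau)}|\psi-\psi'|(\tau)\,d\tau .
\]
The first bound gives $\Gamma\psi\le C(1+u_0)$. Either $u_0$ is bounded, or it is integrable and $J$ is bounded. In both cases $J\star\Gamma\psi$ is bounded, and it is continuous by dominated convergence. By the second bound, the Picard iterates $v_0=0$, $v_{n+1}=\Gamma(J\star v_n)$ converge uniformly to a solution $u$. The first bound also gives $\|v_n(t)\|_q\le e^{(b+1)t}\|u_0\|_q$ by induction, and $u$ inherits this estimate.

Now let $t>0$. If $u(t,x_0)=0$, then $u(\cdot,x_0)$ is minimal at $t$, so the equation gives $J\star u(t,x_0)=0$. By (H2), $u(t)$ vanishes near $x_0$. The zero set of $u(t)$ is thus open and closed. It misses the points where $u_0>0$, because $\partial_tu\ge(g(x,u)-1)u$. Hence it is empty.
\end{proof}

\subsection{Continuity of steady states}

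Equation \eqref{eq-stat} reads $u\,(1-g(x,u))=J\star u$. Its right-hand side is continuous whenever $u$ is bounded and measurable. The next lemma will transfer this continuity to $u$.

\begin{lemma}\label{lem-inv}
For $x\in\R^N$ and $r\ge0$, there is exactly one $s=G(x,r)\ge0$ such that $g(x,s)\le1$ and $s\,(1-g(x,s))=r$. The function $G$ is continuous, and $G(x,r)\le\max\{m,r\}$.
\end{lemma}

\begin{proof}
The set $\{s\ge0\,|\,g(x,s)\le1\}$ is a half-line $[s_0,\infty)$. On it, $s\,(1-g(x,s))$ is a product of two non-negative, strictly increasing factors. This product vanishes at $s_0$ and exceeds $s$ for $s\ge m$. So $G$ is well defined and satisfies the bound. Being locally bounded with a closed graph, it is continuous.
\end{proof}

\section{Existence of a non-trivial solution}\label{s-ex}

\subsection{Construction of a steady state}

Choose $h\in C_c(\R^N)$ with $h\ge0$, and $h\ge(b+\nu)m$ on $K$. By \eqref{eq-nu}, $f(x,s)\le h(x)-\nu s$ for all $x$ and all $s\ge0$. Set
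\[
\Phi:=\sum_{n\ge0}(1+\nu)^{-n-1}J^{\star n}\star h,
\]
where $J^{\star n}$ is the $n$-fold convolution and $J^{\star0}\star h=h$. The series converges in $C_0(\R^N)\cap L^1(\R^N)$. Its sum is non-negative, is not identically zero, and satisfies $\M[\Phi]=\nu\Phi-h$. Therefore
\begin{equation}\label{eq-bar}
\M[\Phi](x)+f(x,s)\le-\nu\,\big(s-\Phi(x)\big)\quad\text{for all }x\in\R^N,\ s\ge0.
\end{equation}
Taking $s=\Phi(x)$ shows that $\Phi$ is a super-solution. From now on, $z$ denotes the solution of \eqref{eq-dyn} with $z(0)=\Phi$.

\begin{lemma}\label{lem-U}
As $t\to\infty$, $z(t)$ decreases to a solution $U\in C_0(\R^N)\cap L^1(\R^N)$ of \eqref{eq-stat}, and $\|z(t)-U\|_q\to0$ for $q=1$ and $q=\infty$. Either $U\equiv0$ or $U>0$ in $\R^N$.
\end{lemma}

\begin{proof}
The comparison principle gives $z(\tau)\le\Phi$, and then $z(t+\tau)\le z(t)$. So $z(t)$ decreases pointwise to a function $U$ with $0\le U\le\Phi$. Integrating \eqref{eq-dyn} over $[t,t+1]$ and letting $t\to\infty$ shows that $U$ solves \eqref{eq-stat} at every point.

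For $t>0$ we have $z>0$ and $z\,(1-g(x,z))=J\star z-\partial_tz\ge0$. Thus $g(x,z)\le1$, and in the limit $g(x,U)\le1$. Hence $U=G(x,J\star U)$, which is continuous. Since $0\le z(t)-U\le\Phi\in C_0(\R^N)\cap L^1(\R^N)$, the convergence is uniform by Dini's theorem, and it holds in $L^1$ by dominated convergence. The last assertion is Lemma \ref{lem-cauchy} with $u_0=U$.
\end{proof}

\subsection{Truncation of the steady state}

The following lemma is the main step.

\begin{lemma}\label{lem-key}
Assume that $U>0$, and let $0<\theta<1$. For every small enough $\delta>0$, the function $w:=(U-\delta)^+\in C_c(\R^N)$ is not identically zero and satisfies, for some $\eta>0$,
\begin{equation}\label{eq-key}
\M[w]+g(x,\theta U)\,w\ge\eta\,w\quad\text{in}\quad\R^N.
\end{equation}
\end{lemma}

\begin{proof}
Where $w=0$, the left-hand side is $J\star w\ge0$. Where $w>0$, we have $w=U-\delta$, while $J\star w\ge J\star U-\delta$. At such points $\M[w]\ge\M[U]=-g(x,U)U$, and so
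\[
\M[w]+g(x,\theta U)\,w\ \ge\ E:=\big[g(x,\theta U)-g(x,U)\big]U-\delta\,g(x,\theta U).
\]
The first term of $E$ is continuous, positive in $\R^N$ and independent of $\delta$. The second term, $-\delta g(x,\theta U)$, is positive outside $K$ and at least $-\delta b$ on $K$. Hence $E>0$ in $\R^N$ when $\delta$ is small. As $w$ has compact support, $E\ge\eta w$ for some $\eta>0$. Finally, $w\not\equiv0$ when $\delta<\max U$.
\end{proof}

\subsection{The criterion}

\begin{proposition}\label{prop-crit}
The following are equivalent:
\begin{itemize}
\item[(a)] $U>0$;
\item[(b)] there are $\eta>0$ and $w\in C_c(\R^N)$, $w\ge0$, $w\not\equiv0$, such that $\M[w]+\beta w\ge\eta w$ in $\R^N$;
\item[(c)] $\lambda_p<0$.
\end{itemize}
\end{proposition}

\begin{proof}
$(a)\Rightarrow(b)$. This follows from Lemma \ref{lem-key}, since $g(x,\theta U)\le\beta$.

$(b)\Rightarrow(a)$. For small $\eps>0$ we have $g(x,\eps w)\ge\beta-\eta$ on the compact set $\supp w$, so $\eps w$ is a sub-solution. As $z(1)$ is positive and continuous, we may also assume that $\eps w\le z(1)$. By comparison, $\eps w\le U$.

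$(b)\Rightarrow(c)$. Let $(\lambda,\varphi)$ be as in \eqref{eq-lp}. Multiply $\varphi$ by a constant so that $\max(w/\varphi)=1$, and let $x_0$ be a point where this maximum is attained. Then $w\le\varphi$ and $w(x_0)=\varphi(x_0)>0$, so
\[
\eta\,w(x_0)\le(\M[w]+\beta w)(x_0)\le(\M[\varphi]+\beta\varphi)(x_0)\le-\lambda\,w(x_0).
\]
Hence $\lambda_p\le-\eta$.

$(c)\Rightarrow(b)$. Both statements involve $f$ only through $\beta$. We may therefore replace $f$ by $s\,(\beta(x)-s)$, which satisfies (H3) and (H4) and has the same $\beta$. For this nonlinearity and $t>0$, the function $z(t)$ is positive and continuous, and
\[
\M[z(t)]+\big(\beta-\|z(t)\|_\infty\big)\,z(t)\le\partial_tz(t)\le0 .
\]
So $\|z(t)\|_\infty\ge-\lambda_p$ by \eqref{eq-lp}. Letting $t\to\infty$ gives $\|U\|_\infty\ge-\lambda_p>0$. Thus (a) holds for this nonlinearity, and (b) follows.
\end{proof}

\section{Long time behaviour and uniqueness}\label{s-long}

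By Lemma \ref{lem-U} and Proposition \ref{prop-crit}, $U\equiv0$ when $\lambda_p\ge0$, and $\tilde u:=U$ is a positive solution of \eqref{eq-stat} in $C_0(\R^N)\cap L^1(\R^N)$ when $\lambda_p<0$. It remains to show that $U$ attracts all non-trivial solutions.

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thm-main}(ii)]
We show that $(u(t)-U)^+$ and $(U-u(t))^+$ both tend to $0$ in $L^q(\R^N)$.

\medskip
\noindent\emph{From above.} By \eqref{eq-bar}, the function $d=u-\Phi$ satisfies $\partial_td\le\M[d]-\nu d$. Lemma \ref{lem-lin} gives $\|(u(t)-\Phi)^+\|_q\le e^{-\nu t}\|u_0\|_q$. Applying \eqref{eq-cp} to $u(t+\cdot)$ and $z$, we get for all $t,\tau\ge0$
\[
\|(u(t+\tau)-U)^+\|_q\le e^{b\tau-\nu t}\|u_0\|_q+\|z(\tau)-U\|_q .
\]
Letting $t\to\infty$ and then $\tau\to\infty$ shows that $\|(u(t)-U)^+\|_q\to0$. If $U\equiv0$, the proof is complete.

\medskip
\noindent\emph{From below.} Assume that $U>0$, and take $\theta,\delta,w,\eta$ as in Lemma \ref{lem-key}. For $A>0$, let $\gamma(t):=\theta/(1+Ae^{-\eta t})$. Then $\gamma'\le\eta\gamma$ and $\gamma w\le\theta U$, so \eqref{eq-key} gives
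\[
\partial_t(\gamma w)\le\eta\gamma w\le\M[\gamma w]+g(x,\theta U)\,\gamma w\le\M[\gamma w]+f(x,\gamma w).
\]
Thus $\gamma w$ is a sub-solution. Since $u(1)$ is positive and continuous and $w$ has compact support, we can choose $A$ so large that $\gamma(0)w\le u(1)$. By comparison, $u(1+t)\ge\gamma(t)w$ for all $t\ge0$. Now $\gamma(t)\to\theta$ and $U-w=\min\{U,\delta\}$, so
\[
\limsup_{t\to\infty}\|(U-u(t))^+\|_q\le\|U-\theta w\|_q\le(1-\theta)\|U\|_q+\|\min\{U,\delta\}\|_q .
\]
We conclude by letting $\delta\to0$ and then $\theta\to1$.
\end{proof}

\subsection{Uniqueness and non-existence}

\begin{proof}[Proof of Theorem \ref{thm-main}(i)]
Let $v\ge0$ be bounded and measurable and solve \eqref{eq-stat} almost everywhere. If the continuous function $J\star v$ vanishes at $x_0$, then $v=0$ almost everywhere near $x_0$ by (H2), and the equation shows that $J\star v$ vanishes near $x_0$. By connectedness, either $v=0$ almost everywhere or $J\star v>0$ in $\R^N$.

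In the second case, the equation forces $g(x,v)<1$ almost everywhere. So $v$ agrees almost everywhere with $G(x,J\star v)$, which is a bounded, continuous and positive solution of \eqref{eq-stat}. Part (ii), applied with this solution as initial datum and $q=\infty$, shows that it equals $U$. Hence $U>0$, $\lambda_p<0$, and $v=\tilde u$ almost everywhere.
\end{proof}

\section{Non-compactly supported kernels}\label{s-fat}

Let $B_R$ be the open ball of radius $R$ centred at $0$, and let $\LR[\varphi](x):=\int_{B_R}J(x-y)\varphi(y)\,dy-\varphi(x)$. Define $\lambda_p(R)$ as in \eqref{eq-lp}, with $\LR$ and $B_R$ in place of $\M$ and $\R^N$. For symmetric kernels with a finite moment of order $N+1$, it is shown in \cite[Theorem 1.5]{BCV} that a positive steady state exists if $\lim_{R\to\infty}\lambda_p(R)<0$, and that none exists if $\lambda_p>0$. The conclusion of that paper leaves open whether the first condition is optimal. It is, and no moment is needed.

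\begin{corollary}
Under (H1)--(H4), equation \eqref{eq-stat} has a bounded positive solution if and only if $\lim_{R\to\infty}\lambda_p(R)<0$.
\end{corollary}

\begin{proof}
Restricting test functions shows that $\lambda_p(R)$ is non-increasing in $R$ and that $\lambda_p(R)\ge\lambda_p$. So a negative limit implies $\lambda_p<0$. Conversely, if $\lambda_p<0$, take $w$ and $\eta$ as in Proposition \ref{prop-crit}(b). When $B_R$ contains $\supp w$, we have $\LR[w]=\M[w]$ in $B_R$, and the proof of $(b)\Rightarrow(c)$ gives $\lambda_p(R)\le-\eta$. Theorem \ref{thm-main}(i) completes the proof.
\end{proof}

\section{Conclusion}

For a species with a bounded niche, the persistence criterion of \cite{BCV} follows from the comparison principle and the inequality \eqref{eq-key}, whatever the tail of the kernel and whether or not it is symmetric. The boundedness of the niche is used twice: it provides the integrable super-solution $\Phi$, and it gives the truncation error $-\delta g(x,\theta U)$ the right sign outside a compact set. We have not considered the other results of \cite{BCV}, on the effect of rescaling the kernel.

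\end{document}
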